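\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand*{\avint}{\mathop{\ooalign{$\int$\cr$-$}}\nolimits}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\title[Singular sets of stationary biological networks]{Singular sets of codimension greater than two for a stationary biological network model}
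\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biological network formation, partial regularity, boundary regularity, skewed cylinders}

\begin{document}

\begin{abstract}
We study stationary weak solutions of the Hu--Cai network model in every dimension $N\ge2$, with no smallness assumption. For every such solution, the singular points on the boundary form a set of dimension at most $N-2-\beta$, where $\beta>0$. For local minimizers of the energy, the same bound holds for the whole singular set, and this set is exactly the set of discontinuities of the pressure. In two dimensions, with smooth data, every stationary weak solution is classical up to the boundary. The interior estimates are made on tubes that follow the conductance field, and their constants do not depend on the size of that field.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\RN$, $N\geq 2$, be a bounded Lipschitz domain. We consider the problem
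\begin{align}
-\dv\left[(I+m\otimes m)\nabla p\right]&=S(x)\quad\text{in }\Omega,\label{e1}\\
-D^2\Delta m-E^2(m\cdot\nabla p)\nabla p+|m|^{2(\gamma-1)}m&=0\quad\text{in }\Omega,\label{e2}\\
p=0,\quad m&=0\quad\text{on }\partial\Omega,\label{e3}
\end{align}
under the hypotheses
\begin{enumerate}
\item[(H1)] $S\in L^{q_0}(\Omega)$ for some $q_0>\frac N2$;
\item[(H2)] $D,E\in(0,\infty)$ and $\gamma\in(\frac12,\infty)$.
\end{enumerate}
Its solutions are the steady states of the model of Hu and Cai \cite{HC} for biological transport networks. Here $p$ is the pressure and $m$ is the conductance vector. The evolution problem, studied in \cite{HMP,HMPS}, is the gradient flow of a multiple of
\[
\cE(n)=\int_\Omega\Big(D^2|\nabla n|^2+\frac1\gamma|n|^{2\gamma}+E^2|\nabla p[n]|^2+E^2(n\cdot\nabla p[n])^2\Big)dx
\]
on $\cX=\big(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega)\big)^N$, where $p[n]$ is the pressure corresponding to the conductance $n$.

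\begin{definition}
A \emph{stationary weak solution} is a pair $m\in\cX$, $p\in W_0^{1,2}(\Omega)$ with $m\cdot\nabla p\in L^2(\Omega)$ which satisfies \eqref{e1}--\eqref{e2} in distributions. A point $y\in\overline\Omega$ is \emph{regular} if $m$ is H\"older continuous in a relative neighborhood of $y$. The other points form the closed \emph{singular set} $\Sigma$.
\end{definition}

\begin{definition}
We denote by $\Omega_{\min}$ the open set of points $y\in\Omega$ for which there is $\epsilon>0$ such that $\cE(m)\le\cE(n)$ whenever $n\in\cX$, $n=m$ off $B_\epsilon(y)$, and $\|n-m\|_{\cX}\le\epsilon$.
\end{definition}

Thus $\Omega_{\min}=\Omega$ if $m$ is a local minimizer of $\cE$ in $\cX$. We extend all functions by zero outside $\Omega$. We call $p$ continuous at $y$ if its essential oscillation on $B_r(y)$ tends to $0$ with $r$.

Xu \cite{X1} proved that for $N=2$ and locally H\"older continuous $S$, every stationary weak solution is classical in the interior. He later obtained interior H\"older continuity for the planar evolution problem \cite{X3}; see also \cite{CLX}. Neither \cite{X1} nor \cite{X3} treats the boundary. For $N\le3$, Liu and Xu \cite{LX} bounded the parabolic dimension of the interior singular set by $N$. For steady states this gives the bound $N-2$, which is the exponent dictated by the scaling of the energy. Xu \cite{X2} showed that H\"older continuity of $p$ implies that of $m$, and noted that his argument does not reach the case in which $p$ is merely continuous.

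We go below the exponent $N-2$ in all dimensions and characterize the regular points. A set of negative dimension is understood to be empty.

\begin{main}
Let $N\geq2$ and let \textup{(H1)}, \textup{(H2)} hold. There is $\beta>0$, depending only on $N,\gamma,q_0,\Omega$ and an upper bound for $\frac ED\|S\|_{q_0}$, such that every stationary weak solution has the following properties.
\begin{enumerate}
\item[(a)] The set $\Sigma\cap\partial\Omega$ has upper Minkowski dimension at most $N-2-\beta$.
\item[(b)] The same bound holds for each compact subset of $\Sigma\cap\Omega_{\min}$.
\item[(c)] A point $y\in\overline\Omega$ is regular if and only if $y\in\Omega_{\min}\cup\partial\Omega$ and $p$ is continuous at $y$.
\end{enumerate}
In particular, if $m$ is a local minimizer of $\cE$, then $\Sigma$ is the set of discontinuities of $p$ and
\[
\dim_{\mathcal H}\Sigma\le N-2-\beta .
\]
If $S$ is locally H\"older continuous, the solution is classical in $\Omega\setminus\Sigma$. If $S\in C^\alpha(\overline\Omega)$ and $\partial\Omega\in C^{2,\alpha}$, it is classical on $\overline\Omega\setminus\Sigma$, and for $N=2$ every stationary weak solution is classical on all of $\overline\Omega$.
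\end{main}

We do not know whether $\Sigma$ can be nonempty when $N\ge3$. Nor do we prove (b) at interior points outside $\Omega_{\min}$; by (c), any such point is singular.

The difficulty is that $m$ is unbounded near a singular point, so the ellipticity ratio $1+|m|^2$ of \eqref{e1} degenerates. The constants in reverse H\"older inequalities on balls degenerate with it. At the boundary, Hardy's inequality compensates for this. In the interior we replace balls by tubes around the integral curves of a mollification of $m$, and we estimate the change in the pressure energy when $m$ is altered in such a tube. This gives an energy bound and a small-energy criterion that are uniform in $|m|$. A packing estimate for tubes then lowers the dimension.

Cylinders that follow a mollified flow were used by Vasseur \cite{V} for the Navier--Stokes equations, and their covering properties for incompressible flows are due to Yang \cite{Y}. Our stopping rule is in the spirit of Kinnunen and Lewis \cite{KL}. The use of minimality to obtain self-improving energy inequalities goes back to Giaquinta and Giusti \cite{GG}. The excess used at the boundary is adapted from \cite{LX}.

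Section 2 contains comparison lemmas and the geometry of tubes. The regularity results and the proof of the main theorem are in Section 3.

\section{Preliminary results}
Multiplying $p$ and $S$ by $E/D$ and setting $\mu=D^{-2}$, we may replace \eqref{e2} by
\begin{equation}\label{em}
-\Delta m+\mu|m|^{2(\gamma-1)}m=h\nabla p,\qquad h=m\cdot\nabla p.
\end{equation}
We write
\begin{gather*}
A_n=I+n\otimes n,\qquad |\nabla_nu|^2=A_n\nabla u\cdot\nabla u,\qquad W(n)=|\nabla n|^2+\frac\mu\gamma|n|^{2\gamma},\\
g=|\nabla_mp|^2,\qquad f=W(m)+g\in L^1(\RN).
\end{gather*}
Let $\cV_n$ be the Hilbert space of $u\in W^{1,2}_0(\Omega)$ with $n\cdot\nabla u\in L^2$. Up to a constant factor, $\cE=J+\cP$, where
\[
J(n)=\int W(n),\qquad \cP(n)=\max_{u\in\cV_n}\int\big(2Su-|\nabla_nu|^2\big)=\int S\,p[n],
\]
and $p[n]$ is the maximizer. The next lemma shows that $p=p[m]$ for every weak solution.

\begin{lemma}\label{dens}
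If $n\in\cX$, then $C_c^\infty(\Omega)$ is dense in $\cV_n$.
\end{lemma}
\begin{proof}
By truncation it suffices to approximate a bounded $u\in\cV_n$. Let $\chi_L=\chi(|n|/L)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Since $(1+|n|)|\nabla\chi_L|\le C|\nabla n|1_{\{|n|>L\}}$ for $L\geq1$, we have $u\chi_L\to u$ in $\cV_n$. If $u_k\in C_c^\infty(\Omega)$ are uniformly bounded and tend to $u$ in $W^{1,2}$ and a.e., then $u_k\chi_L\to u\chi_L$ in $\cV_n$. So we may also assume that $u$ has compact support.

For a standard mollifier $\varphi_r$, supported in $B_r$, the commutator identity of DiPerna and Lions \cite{DL} reads
\[
\big[n\cdot\nabla(u*\varphi_r)-(n\cdot\nabla u+u\dv n)*\varphi_r\big](x)=\int u(y)\big(n(x)-n(y)\big)\cdot\nabla\varphi_r(x-y)\,dy .
\]
The right side has $L^2$ norm at most $C\|u\|_\infty\|\nabla n\|_2$. Hence $u*\varphi_r\to u$ weakly in $\cV_n$, which is enough.
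\end{proof}

\begin{remark}
By Lemma \ref{dens}, $\cP$ is a supremum of $L^2$-continuous functionals, so $\cE$ attains its minimum. Variations of $n$ in $C_c^\infty$ leave $\cV_n$ unchanged, and differentiating along them shows that local minimizers are stationary weak solutions.
\end{remark}

De Giorgi's truncation argument uses only $A_n\geq I$ and gives $\|p[n]\|_\infty\le C(N,q_0,\Omega)\|S\|_{q_0}$; see \cite[Proposition 2.1]{LX}. We fix $\delta\ge1$ with $|p[n]|\le\delta$ for all $n\in\cX$. We also fix $0<\sigma<\min\{1,2-N/q_0\}$ and $r_0\le1$ such that
\begin{equation}\label{low}
\delta r^2\avint_{B_r(y)}|S|+\mu r^2\le r^\sigma\qquad\text{for all }y\text{ and all }r\le r_0 .
\end{equation}
Constants $C$ depend only on $N,\gamma,q_0,\Omega,\delta$. Further dependence is shown by a subscript.

\begin{lemma}\label{comp}
Let $\eta$ be Lipschitz with compact support in $\Omega$ and $0\le\eta\le1$. Let $n\in\cX$ coincide with $m$ on $\{\eta<1\}$, let $u=p[n]$, and let $|c|,|c'|\le\delta$. Put
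\[
\cC(u,c')=\int(u-c')^2|\nabla_m\eta|^2+\delta\int|S|\eta^2,
\]
and define $\cC(p,c)$ in the same way. Then
\begin{gather}
\int\eta^2g\le4\,\cC(p,c),\label{cac}\\
|\cP(n)-\cP(m)|\le12\sqrt{\cC(p,c)\,\cC(u,c')},\label{gap}\\
|\nabla_nu|\le\sqrt g+e,\qquad\text{where}\quad\int e^2\le C\big(|\cP(n)-\cP(m)|+\cC(p,c)\big).\label{near}
\end{gather}
\end{lemma}
\begin{proof}
The test function $\eta^2(p-c)$ gives \eqref{cac}. Since $|\nabla_n\eta|=|\nabla_m\eta|$ a.e., we likewise have $\int\eta^2|\nabla_nu|^2\le4\,\cC(u,c')$.

The gradients of $\tilde p=p-\eta^2(p-c)$ and $\tilde u=u-\eta^2(u-c')$ vanish a.e. on $\{\eta=1\}$. So both functions lie in $\cV_m\cap\cV_n$. Test the equation for $p$ with $\tilde u$ and the equation for $u$ with $\tilde p$, and subtract:
\[
\int S(u-p)=\int S\eta^2\big((u-c')-(p-c)\big)+2\int\eta A_m\nabla\eta\cdot\big((p-c)\nabla u-(u-c')\nabla p\big).
\]
The Cauchy--Schwarz inequality now gives \eqref{gap}.

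The functionals defining $\cP(n)$ and $\cP(m)$ agree at $\tilde p$. Therefore
\[
\int|\nabla_n(u-\tilde p)|^2=\cP(n)-\cP(m)+\int|\nabla_m(p-\tilde p)|^2 .
\]
The last integral is at most $16\,\cC(p,c)$. Take $e=|\nabla_n(u-\tilde p)|+|\nabla_m(p-\tilde p)|$.
\end{proof}

For an open set $O\Subset\Omega$, the \emph{replacement} of $m$ in $O$ is the minimizer $H$ of the convex functional $J$ among the fields in $\cX$ that equal $m$ off $O$.

\begin{lemma}\label{repl}
There is a function $\cB\ge|\nabla(m-H)|^2$ with $\int\cB=J(m)-J(H)$ such that
\[
W(m)\le C\big(W(H)+\cB\big),\qquad W(H)\le C\big(W(m)+\cB\big).
\]
Moreover, $\sup_{B_r(y)}W(H)\le C\avint_{B_{2r}(y)}W(H)$ whenever $B_{2r}(y)\subset O$.
\end{lemma}
\begin{proof}
Take
\[
\cB=|\nabla(m-H)|^2+\frac\mu\gamma\Big(|m|^{2\gamma}+(2\gamma-1)|H|^{2\gamma}-2\gamma|H|^{2\gamma-2}H\cdot m\Big).
\]
The identity follows from the Euler--Lagrange equation of $H$, and the pointwise bounds from Young's inequality. In $O$ we have $\Delta H=\mu|H|^{2\gamma-2}H$, and the right side is a monotone function of $H$. Hence $|H|^2$ and $|H(\cdot+z)-H|^2$ are subharmonic, and so is $|\nabla H|^2$. The last assertion is the local maximum estimate for nonnegative subharmonic functions, which holds with any positive exponent.
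\end{proof}

We turn to the tubes. Fix $q<2$ with $q\geq\max\{\frac{2N}{N+1},\frac1\gamma\}$. Then $q^*=\frac{Nq}{N-q}\geq\frac q{q-1}>2$. Put
\[
m_r=m*\varphi_r,\qquad a_r(y)=\Big(\avint_{B_r(y)}f^{q/2}\Big)^{1/q}.
\]
The inequalities of Jensen and Sobolev--Poincar\'e give
\begin{gather}
W(m_r)(y)^{1/2}+|\partial_rm_r(y)|+\frac1r\Big(\avint_{B_r(y)}|m-m_r(y)|^{q^*}\Big)^{1/q^*}\le Ca_r(y),\label{a1}\\
a_r(y)+\frac{|m_r(y)-m_{r'}(y')|}{r'}\le C\Big(\frac{r'}r\Big)^Na_{r'}(y')\qquad\text{if }B_r(y)\subset B_{r'}(y').\label{a2}
\end{gather}

Let $X_r(t,x)$ be the flow of the smooth bounded field $m_r$. The variable $t$ is only a curve parameter. A \emph{tube} is a triple $T=(x,R,\tau)$ with center $x$, radius $R$ and duration $\tau$. We associate with it
\begin{gather*}
X=X_R(\cdot,x),\qquad b=m_R(x),\qquad V=R^{N-1}(R+\tau|b|),\qquad \nu(T)=V/\tau^2,\\
T(k,\lambda)=\bigcup_{|t|\le\lambda\tau}B_{kR}(X(t))\qquad(1\le k\le30,\ \tfrac14\le\lambda\le2).
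\end{gather*}
For a function $a\geq0$ of $t$, set
\[
\|a\|_\tau^2=\Big(\int_{-2\tau}^{2\tau}a\,dt\Big)^2+\tau\int_{-\tau}^\tau a^2dt,\qquad\text{so that}\quad\|a\|_\tau^2\le5\tau\int_{-2\tau}^{2\tau}a^2dt .
\]
We call $T$ \emph{tame} if $\tau\le R$ and $\|a_{30R}\circ X\|_\tau\le\ep_0$, where $\ep_0$ is given by the next lemma.

\begin{lemma}\label{tame}
If $\ep_0>0$ is small enough, every tame tube has the following properties.

\textup{(i)} For $|t|\le2\tau$ we have $|\dot X(t)-b|\le|b|/4$. For every $y$,
\begin{equation}\label{occ}
\big|\{|t|\le2\tau:\ |X(t)-y|\le30R\}\big|\le C\tau R^N/V .
\end{equation}

\textup{(ii)} For $u\geq0$ and any interval $I\subset[-2\tau,2\tau]$,
\begin{gather}
\frac V\tau\int_I\avint_{B_{kR}(X(t))}u\,dt\le C\int_{\bigcup_{t\in I}B_{kR}(X(t))}u,\label{up}\\
\int_{T(k,\lambda)}u\le\frac{CV}\tau\int_{-\lambda\tau}^{\lambda\tau}\avint_{B_{(k+1)R}(X(t))}u\,dt.\label{down}
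\end{gather}
In particular $|T(k,\lambda)|$ is comparable to $V$.

\textup{(iii)} If $u\in W^{1,2}(\RN)$ vanishes off $T(k,\lambda)$, then $\|u\|_2\le CR\|\nabla u\|_2$.

\textup{(iv)} There is a Lipschitz function $0\le\eta\le1$, equal to $1$ on $T(22,\frac12)$ and supported in $T(24,1)$, such that for all $u\geq0$
\[
\int u|\nabla_m\eta|^2\le\frac{C\nu(T)}\tau\int_{-\tau}^\tau\avint_{B_{24R}(X(t))}u\Big(1+\frac{\tau^2}{R^2}|m-\dot X(t)|^2\Big)dt .
\]
\end{lemma}
\begin{proof}
We have $|\ddot X|\le Ca_{30R}(X)|\dot X|$, so Gronwall's inequality gives the bound on $\dot X$. Since $\tau R^N/V$ is comparable to $\min\{\tau,R/|b|\}$, \eqref{occ} follows. For the same reason, each $y\in T(k,\lambda)$ lies in $B_{(k+1)R}(X(t))$ for a set of $|t|\le\lambda\tau$ of measure at least $C^{-1}\tau R^N/V$. Fubini's theorem gives (ii).

By (i), each line orthogonal to $b$ meets $T(k,\lambda)$ in a set of diameter at most $CR$. This gives (iii).

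For (iv), take nonnegative $\chi\in C_c^\infty(-1,1)$ and $\psi\in C_c^\infty(B_{24})$, equal to $1$ on $[-\frac12,\frac12]$ and on $B_{23}$ respectively. Put
\[
\eta_0(y)=\frac V{\tau R^N}\int\chi\Big(\frac t\tau\Big)\psi\Big(\frac{y-X(t)}R\Big)dt .
\]
Then $\eta_0\geq C^{-1}$ on $T(22,\frac12)$. Integration by parts in $t$ gives
\[
m\cdot\nabla\eta_0=\frac V{\tau R^N}\int\Big(\frac{\chi'\psi}\tau+\frac{\chi\,(m-\dot X)\cdot\nabla\psi}R\Big)dt .
\]
Apply the Cauchy--Schwarz inequality and \eqref{occ} to this formula and to $\nabla\eta_0$. Since $R\geq\tau$, the function $\eta=\min\{1,C\eta_0\}$ has the required properties.
\end{proof}

Given a small $\ep>0$, we call $T$ \emph{admissible} if $\tau\le R$ and
\[
\|a_r\circ X_r(\cdot,x)\|_\tau\le\ep\qquad\text{for all }r\geq R.
\]
The following lemma is a variant of the trajectory estimates in \cite{Y}.

\begin{lemma}\label{track}
If $\ep$ is small enough and $T$ is admissible, then $\|a_s\circ X\|_\tau\le C\ep$ for all $s\geq R$. In particular $T$ is tame. Moreover, let $Y$ be an integral curve of $m_r$ with $r\geq R/100$. If $|Y(t_0)-X(t_0)|\le20(r+R)$ for some $|t_0|\le2\tau$, then
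\[
|Y(t)-X(t)|\le|Y(t_0)-X(t_0)|+r\qquad\text{for all }|t|\le2\tau .
\]
\end{lemma}
\begin{proof}
Let $r\geq R$, and consider the curves starting at $x$. As long as $|X_r-X_{4r}|\le r$, \eqref{a2} gives $|\dot X_r-\dot X_{4r}|\le Cra_{4r}(X_{4r})$. The integral of the right side is at most $C\ep r$. So $|X_r-X_{4r}|\le r$ on $[-2\tau,2\tau]$, and therefore $|X-X_{4^iR}|\le4^iR/3$. Given $s\geq R$, choose $i$ with $2s\le4^iR\le8s$. Then $B_s(X)\subset B_{4^iR}(X_{4^iR})$, and \eqref{a2} gives the first claim.

For the second claim put $r'=22(r+R)$. As long as $|Y-X|\le21(r+R)$, \eqref{a1} and \eqref{a2} give
\[
|\dot Y-\dot X|\le Cr'a_{r'}(X)+C\int_R^{r'}a_s(X)\,ds .
\]
The integral of the right side over $[-2\tau,2\tau]$ is at most $C\ep r<r$.
\end{proof}

We close this section with two elementary facts. Let $Z=(-1,1)\times B_{30}$, and let $\|\cdot\|_{\alpha_1,\alpha_2}$ be the norm of $L^{\alpha_1}_tL^{\alpha_2}_y(Z)$.

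\begin{lemma}\label{poin}
Let $s_0=3-2/q^*>2$. If $u$ has mean $c$ on $Z$, then
\[
\|u-c\|_{\infty,1}+\|u-c\|_{L^{s_0}(Z)}\le C\big(\|\nabla_yu\|_{2,q}+\|\partial_tu\|_{1,1}\big).
\]
\end{lemma}
\begin{proof}
The right side bounds $\|u-c\|_{1,1}$ by Poincar\'e's inequality. It then bounds $\|u-c\|_{\infty,1}$ by integration in $t$, and $\|u-c\|_{2,q^*}$ by Sobolev's inequality in $y$. Interpolate between the last two norms.
\end{proof}

\begin{lemma}\label{iter}
Let $0<\vartheta<1$ and $\beta>0$. Consider a family of cells, each consisting of a set $K\subset\RN$, a size $\tau>0$ and a mass $\nu>0$. Suppose that for each cell:
\begin{enumerate}
\item[(i)] $K$ can be covered by at most $C\nu\tau^{2-N}$ balls of radius $\tau$;
\item[(ii)] $K$ is covered by the sets of finitely many cells with sizes in $[\vartheta\tau,\tau/2]$ and total mass at most $\vartheta^\beta\nu$.
\end{enumerate}
Then each $K$ can be covered by $O(r^{2+\beta-N})$ balls of radius $r$ as $r\to0$. In particular, $K$ is empty if $\beta>N-2$.
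\end{lemma}
\begin{proof}
Replacing a cell as in (ii) does not increase $\sum\nu\tau^{-\beta}$. Repeat this until all sizes lie in $(\vartheta r,r]$, and use (i).
\end{proof}

\section{Main results}
In the first four propositions, $U\Subset\Omega$ is a ball of diameter less than $r_0$ centered at a point of $\Omega_{\min}$. If $H$ is the replacement of $m$ in $O\subset U$, then $\int_OW(H)\le\int_UW(m)$. So $\|H-m\|_\cX$ is small when $U$ is small. We take $U$ so small that
\begin{equation}\label{min}
J(m)-J(H)\le\cP(H)-\cP(m)\qquad\text{for every open }O\subset U.
\end{equation}
This is our only use of minimality. We say that $T$ \emph{lies in} $U$ if $T(30,2)\Subset U$.

\begin{proposition}\label{pro1}
Let $T$ be a tame tube lying in $U$. Let $H$ be the replacement of $m$ in $O=T(22,\frac12)$, let $\cD=\cP(H)-\cP(m)$, and define $\cC$ with the function $\eta$ of Lemma \ref{tame}. Then
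\begin{gather}
\int_{T(21,\frac12)}\big(W(m)+W(H)\big)\le C\nu(T)\|a_{30R}\circ X\|_\tau^2+C\cD,\label{en1}\\
f\le CW(H)+f_1,\qquad\text{where}\quad f_1\geq0,\quad\int_Of_1\le C\big(\cD+\cC(p,c)\big)\label{en2}
\end{gather}
for every $|c|\le\delta$. If $c$ is the mean of $p$ on $U$, then
\begin{equation}\label{en3}
\cD+\cC(p,c)\le C\big(\osc_Up+\tau^{\sigma/2}\big)\nu(T).
\end{equation}
In particular, $\int_{T(21,\frac12)}(f+W(H))\le C\nu(T)$.
\end{proposition}
\begin{proof}
Let $\zeta=\big(1-R^{-1}\operatorname{dist}(\cdot,T(21,\frac12))\big)^+$ and $n=m-\zeta^2(m-m_R)$. By convexity,
\[
W(n)\le(1-\zeta^2)W(m)+C1_O\big(W(m_R)+R^{-2}|m-m_R|^2\big).
\]
By \eqref{down}, \eqref{a1} and \eqref{a2}, the last term has integral at most $C\nu(T)\|a_{30R}\circ X\|_\tau^2$. By \eqref{min}, $J(m)-J(n)\le J(m)-J(H)\le\cD$. Together with Lemma \ref{repl}, this proves \eqref{en1}.

For \eqref{en2}, take $f_1=C\cB+g$ and use \eqref{cac}.

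By \eqref{down} and \eqref{low},
\begin{equation}\label{sterm}
\delta\int|S|\eta^2\le CVR^{\sigma-2}\le C\nu(T)\tau^\sigma .
\end{equation}
Lemma \ref{tame}(iv), \eqref{a1} and \eqref{a2} therefore give
\[
\cC(p[H],0)\le C\nu(T),\qquad\cC(p,c)\le C\big((\osc_Up)^2+\tau^\sigma\big)\nu(T).
\]
Now \eqref{en3} follows from \eqref{gap}.
\end{proof}

The next result is a small-energy criterion that requires no bound on the mean of $m$. For the tube $(x,\rho,\rho)$ put
\[
\Phi(x,\rho)=\|a_{30\rho}\circ X_\rho(\cdot,x)\|_\rho^2+\rho^\sigma .
\]

\begin{proposition}\label{pro2}
There is $\ep_1\in(0,\ep_0)$ such that $x$ is regular whenever $(x,\rho,\rho)$ lies in $U$ and $\Phi(x,\rho)<\ep_1^2$.
\end{proposition}
\begin{proof}
Write $T=(x,\rho,\rho)$, $\nu=\nu(T)$ and $\Phi=\Phi(x,\rho)$. For a function $u$ on $\RN$ define $\hat u(t,y)=u(X(\rho t)+\rho y)$ on $Z$, and put $v=\hat m-\dot X(\rho t)$. By \eqref{a1} and \eqref{a2},
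\[
\|v\|_{2,q^*}+\big\|\rho\hat f^{1/2}\big\|_{2,q}\le C\Phi^{1/2}.
\]
Since $q^*\geq q/(q-1)$, the product of these two functions has $L^1$ norm at most $C\Phi$. The chain rule and \eqref{e1} give, in distributions on $Z$,
\begin{equation}\label{lift}
\partial_t\hat p=\rho\hat h-v\cdot\nabla_y\hat p,\qquad
-(\partial_t^2+\Delta_y)\hat p=\rho^2\hat S+\partial_t(v\cdot\nabla_y\hat p)+\dv_y(\rho\hat hv).
\end{equation}
For the second identity we used $\dot X\cdot\nabla_y\hat h=\partial_t\hat h$. Note that the size of $m$ does not appear in \eqref{lift}.

Let $c$ be the mean of $\hat p$ on $Z$, and set
\[
P=P(x,\rho)=\avint_Z(\hat p-c)^2+\rho^\sigma .
\]
Lemma \ref{poin} yields
\begin{equation}\label{pp}
\|\hat p-c\|_{\infty,1}+\|\hat p-c\|_{L^{s_0}(Z)}\le C\Phi^{1/2},\qquad P\le C\Phi .
\end{equation}
Below, $\kappa>0$ is a small exponent depending only on $N$ and $q$.

Let $\theta\in(0,\frac1{100})$. As long as $|X_{\theta\rho}(\cdot,x)-X|\le\theta\rho$, the velocities of these two curves differ by at most $C_\theta\rho a_{30\rho}(X)$. So if $\Phi$ is small in terms of $\theta$, then
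\begin{equation}\label{close}
|X_{\theta\rho}(t,x)-X(t)|\le\theta\rho\qquad\text{for }|t|\le2\rho .
\end{equation}
In particular $(x,\theta\rho,\theta\rho)$ lies in $U$.

\emph{Step 1: decay of $P$.} Extend $\rho^2\hat S$, $v\cdot\nabla_y\hat p$ and $\rho\hat hv$ by zero off $Z$. Let $p_1$ be the Newtonian potential in $\mathbb R^{N+1}$ of the resulting right side of the second equation in \eqref{lift}. Then $\|p_1\|_{L^1(Z)}\le C\Phi$, and $p_0=\hat p-c-p_1$ is harmonic in $Z$. On $Z'=(-\frac12,\frac12)\times B_1$ we thus have
\[
|p_0|+|\nabla_{t,y}p_0|\le C(P^{1/2}+\Phi).
\]
By \eqref{pp}, $\|p_1\|_{L^{s_0}(Z')}\le C\Phi^{1/2}$. Interpolation gives $\|p_1\|^2_{L^2(Z')}\le C\Phi^{1+\kappa}$. In view of \eqref{close}, it follows that
\begin{equation}\label{dP}
P(x,\theta\rho)\le C\theta^\sigma P+C_\theta\Phi^{1+\kappa}.
\end{equation}

\emph{Step 2: the gap $\cD$.} We use the notation of Proposition \ref{pro1} and put $d=\cD/\nu$. Thus $0\le d\le C$. H\"older's inequality in $y$, \eqref{pp} and $|p|\le\delta$ give $\int_Z|v|^2(\hat p-c)^2\le C\Phi^{1+\kappa}$. So Lemma \ref{tame}(iv) and \eqref{sterm} yield
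\[
\cC(p,c)\le C\Gamma\nu,\qquad\text{where}\quad\Gamma=P+\Phi^{1+\kappa}\le C\Phi .
\]
Let $u=p[H]$. By \eqref{near} and \eqref{up},
\[
\big\|\rho\,\widehat{|\nabla_Hu|}\big\|_{2,q}^2\le C(d+\Phi).
\]
Since $\int|\nabla(H-m)|^2\le\cD$, Lemma \ref{tame}(iii), \eqref{up} and Sobolev's inequality give $\|\hat H-\hat m\|^2_{2,q^*}\le Cd\le C$. Therefore
\[
\partial_t\hat u=\rho\,\widehat{H\cdot\nabla u}-(\hat H-\hat m+v)\cdot\nabla_y\hat u
\]
has $L^1$ norm at most $C(d+\Phi)^{1/2}$.

Let $c'$ be the mean of $\hat u$. Lemma \ref{poin} gives $\int_Z(\hat u-c')^2\le C(d+\Phi)$, and $|u|\le\delta$ gives $\int_Z|v|^2(\hat u-c')^2\le C\Phi$. Hence $\cC(u,c')\le C(d+\Phi)\nu$. Now \eqref{gap} says that $d^2\le C\Gamma(d+\Phi)$, and so
\[
d+\cC(p,c)/\nu\le C\sqrt{\Gamma\Phi}\le C\Phi .
\]

\emph{Step 3: decay of $\Phi$.} We have $a_r^2\le\avint_{B_r}f$. By \eqref{en2}, \eqref{close} and Lemma \ref{repl},
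\[
\Phi(x,\theta\rho)\le C\theta\rho\int_{-\rho/2}^{\rho/2}\avint_{B_{2\rho}(X(t))}\big(W(H)+\theta^{-N}f_1\big)dt+(\theta\rho)^\sigma .
\]
Using \eqref{up}, \eqref{en1}, \eqref{en2}, Step 2 and Young's inequality, we obtain
\begin{equation}\label{dF}
\Phi(x,\theta\rho)\le C\theta^\sigma\Phi+C_\theta\big(P+\Phi^{1+\kappa}\big).
\end{equation}

\emph{Step 4: iteration.} Fix $\theta$ so that $C\theta^\sigma\le\frac14$ in \eqref{dP} and \eqref{dF}. If $\Phi$ is small enough, the quantity $\Phi+4C_\theta P$ is at least halved when $\rho$ is replaced by $\theta\rho$. This quantity is comparable to $\Phi$. For small $\ep_1$ we may therefore iterate, and get $\Phi(x,\rho_j)\le C2^{-j}$ with $\rho_j=\theta^j\rho$.

Let $b_j=m_{\rho_j}(x)$. For $|t|\le\rho_j/(1+|b_j|)$ we have $B_{\rho_j}(x)\subset B_{30\rho_j}(X_{\rho_j}(t,x))$. With \eqref{a2} this gives
\[
|b_{j+1}-b_j|^2\le C\rho_j^2a_{\rho_j}(x)^2\le C(1+|b_j|)2^{-j}.
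\]
Hence $|b_j|\le C(1+|b_0|)$, and $\rho_j\avint_{B_{\rho_j}(x)}|\nabla m|$ decays geometrically. The hypotheses of the proposition are open conditions in $x$, so the decay is uniform near $x$. Morrey's theorem \cite[Theorem 7.19]{GT} shows that $m$ is H\"older continuous there.
\end{proof}

We now fix $\ep$ so small that Lemma \ref{track} holds and $\|a_{30R}\circ X\|_\tau^2<\ep_1^2/2$ for all admissible tubes. We also shrink $U$ so that $(\operatorname{diam}U)^\sigma<\ep_1^2/2$. For a tube $T$ put
\[
K(T)=\Sigma\cap T(20,\tfrac14).
\]
Primes and indices on $X,R,V$ refer to the corresponding tubes.

\begin{proposition}\label{pro3}
There is $\theta_0\in(0,\frac1{100})$ with the following property. Let $T$ be an admissible tube lying in $U$, and let $0<\tau'\le\theta_0\tau$. Then there is a finite family $\cF(\tau')$ of admissible tubes $T'$ of duration $\tau'$ such that:
\begin{enumerate}
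\item[(i)] the sets $K(T')$ cover $K(T)$;
\item[(ii)] for each $T'$ there is $|t_0|\le\tau/4$ with $B_{30R'}(X'(t))\subset B_{41R/2}(X(t_0+t))$ for $|t|\le2\tau'$; in particular $T'(30,2)\Subset T(21,\frac12)$;
\item[(iii)]  $\|a_{R'}\circ X'\|_{\tau'}=\ep$;
\item[(iv)] no point belongs to more than $17$ of the sets $T'(4,2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $z\in K(T)$, so that $|z-X(t_0)|<20R$ for some $|t_0|\le\tau/4$. For $r\geq R/100$, Lemma \ref{track} gives
\[
|X_r(t,z)-X(t_0+t)|\le20R+r\qquad\text{for }|t|\le2\tau'.
\]
By \eqref{a2} and the first part of Lemma \ref{track}, $\|a_r\circ X_r(\cdot,z)\|_{\tau'}^2\le C\ep^2\tau'/\tau$. So $(z,R/100,\tau')$ is admissible if $\theta_0$ is small.

Let $R'\in[\tau',R/100]$ be the least radius for which $T'=(z,R',\tau')$ is admissible. Lemma \ref{track}, applied to $T'$, gives $|X'-X_{R/100}(\cdot,z)|\le R/100$. This proves (ii). If $R'=\tau'$, then $z$ would be regular by Proposition \ref{pro2}. Hence $R'>\tau'$, and (iii) follows by continuity.

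Select such tubes $T_1,T_2,\dots$ successively. Among the points of $K(T)$ not yet covered by the sets $T_i(20,\frac14)$, choose a center whose radius $R'$ is at least half the supremum. The centers $z_i$ are $\tau'$-separated, so the process stops, and (i) holds.

Suppose that $i<j$, that $B_{4R_i}(X_i(t_i))$ meets $B_{4R_j}(X_j(t_j))$ with $|t_i|,|t_j|\le2\tau'$, and that $|t_i-t_j|\le\tau'/4$. Apply Lemma \ref{track} to the thinner of the two tubes and a translate in $t$ of the other curve. We get
\[
|z_j-X_i(t_i-t_j)|\le9\max\{R_i,R_j\}\le18R_i .
\]
Thus $z_j\in T_i(20,\frac14)$, a contradiction. This proves (iv).
\end{proof}

The core of the interior argument is the following packing estimate.

\begin{proposition}\label{pro4}
There is $\theta\in(0,\theta_0]$ such that every admissible tube $T$ lying in $U$ satisfies
\[
\sum_{j\geq1}\ \sum_{T'\in\cF(\tau_j)}\nu(T')\le C\nu(T),\qquad\tau_j=\theta^j\tau .
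\]
\end{proposition}
\begin{proof}
Let $M$ be the uncentered Hardy--Littlewood maximal operator, and put
\[
w=\big[M\big(f^{q/2}1_{T(21,\frac12)}\big)\big]^{1/q}.
\]
Since $q<2$, Proposition \ref{pro1} gives $\int w^2\le C\nu(T)$. For $T'\in\cF(\tau_j)$ write $a=a_{R'}\circ X'$. By Proposition \ref{pro3}(ii),
\begin{equation}\label{aw}
a(t)\le w\quad\text{on }B_{R'}(X'(t)),\qquad|t|\le2\tau_j .
\end{equation}

First consider the tubes for which $\int_{-2\tau_j}^{2\tau_j}a\geq\ep/2$. The set where $a>\ep/(16\tau_j)$ contributes at least $\ep/4$ to this integral. By \eqref{aw} and \eqref{up},
\[
\nu(T')\le\frac C{\ep\tau_j}\int_{T'(1,2)\cap\{w>\ep/(16\tau_j)\}}w .
\]
Sum first over $T'$, using Proposition \ref{pro3}(iv), and then over $j$. The total is at most $C\ep^{-2}\int w^2$.

Let $\cF_j$ consist of the remaining tubes of $\cF(\tau_j)$. They satisfy $\ep^2/2\le\tau_j\int_{-\tau_j}^{\tau_j}a^2\le\ep^2$. Define
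\begin{gather*}
\Theta_{T'}(y)=\frac{V'}{\tau_jR'^N}\int_{-\tau_j}^{\tau_j}a(t)^21_{B_{R'}(X'(t))}(y)\,dt,\qquad\Theta_j=\sum_{\cF_j}\Theta_{T'},\\
\nu_j=\sum_{\cF_j}\nu(T'),\qquad G_j=\bigcup_{\cF_j}T'(1,1).
\end{gather*}
Then $\Theta_j$ vanishes off $G_j$, and $\int\Theta_j\geq C^{-1}\ep^2\nu_j$. By \eqref{aw}, \eqref{occ} and bounded overlap, $\Theta_j\le Cw^2$. We claim that
\begin{equation}\label{orth}
\int_{G_j}\Theta_i\le C\theta^{j-i}\ep^2\nu_j\qquad\text{for }i<j,
\end{equation}
with $C$ independent of $\theta$.

Take $T_1\in\cF_j$ and $T_2\in\cF_i$. For $|t|\le\tau_i$ put $B=B_{R_2}(X_2(t))$. We first show that
\begin{equation}\label{two}
\frac{V_2}{\tau_iR_2^N}\,|T_1(1,1)\cap B|\le\frac C{\tau_j}\,|T_1(4,1)\cap T_2(4,2)| .
\end{equation}
We may assume that $B$ meets $B_{R_1}(X_1(t_1))$ for some $|t_1|\le\tau_j$. Lemma \ref{track}, applied to the thinner tube, gives
\[
|X_1(s)-X_2(s+t-t_1)|\le3\max\{R_1,R_2\}\qquad\text{for }|s|\le\tau_j .
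\]
Note that $|s+t-t_1|\le2\tau_i$ here.

If $R_2\le R_1$, the balls $B_{R_2}(X_2(s+t-t_1))$, $|s|\le\tau_j$, lie in $T_1(4,1)\cap T_2(4,2)$. By \eqref{up}, their union has measure at least $C^{-1}V_2\tau_j/\tau_i$. This gives \eqref{two}.

If $R_1<R_2$, then $T_1(1,1)\subset T_2(4,2)$, so the right side of \eqref{two} is at least $C^{-1}V_1/\tau_j$. If $B_{2R_1}(X_1(s))$ meets $B$, then $|X_2(s+t-t_1)-X_2(t)|\le6R_2$. By \eqref{occ} for $T_2$, the set of such $s$ has measure at most $C\tau_iR_2^N/V_2$. Then \eqref{down} for $T_1$ gives
\[
|T_1(1,1)\cap B|\le C\,\frac{V_1}{\tau_j}\,\frac{\tau_iR_2^N}{V_2},
\]
and \eqref{two} follows again.

Multiply \eqref{two} by $a_{R_2}(X_2(t))^2$ and integrate in $t$. We get
\[
\int_{T_1(1,1)}\Theta_{T_2}\le\frac{C\ep^2}{\tau_i\tau_j}\,|T_1(4,1)\cap T_2(4,2)| .
\]
Summing over $T_2$ with bounded overlap, and then over $T_1$, proves \eqref{orth}.

By \eqref{orth}, we can fix $\theta$ so that $\int_{G_j}\sum_{i<j}\Theta_i\le\frac12\int\Theta_j$ for all $j$. Put $L_j=\{\Theta_j>\sum_{i<j}\Theta_i\}$. Then $\int\Theta_j\le2\int_{L_j}\Theta_j$. At any point, a finite sum $\sum_j\Theta_j1_{L_j}$ is at most twice its last nonzero term, hence at most $Cw^2$. Therefore $\ep^2\sum_j\nu_j\le C\int w^2$. Since $\ep$ is a fixed constant, the proof is complete.
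\end{proof}

The last proposition concerns the boundary and holds for every stationary weak solution. Put
\[
\Lambda(y,r)=\avint_{B_r(y)}|m|^2 .
\]

\begin{proposition}\label{pro5}
There are $\ep_2,r_1>0$ such that $\Lambda(y,r)\geq\ep_2$ for all $y\in\Sigma\cap\partial\Omega$ and $r\le r_1$. Here $\ep_2$ has the same dependence as $C$. Moreover, $p$ is discontinuous at each such $y$.
\end{proposition}
\begin{proof}
Let $z\in\overline\Omega$ and $r\le r_0$. Let $b,c$ be the means of $m,p$ on $B_r(z)$ if this ball lies in $\Omega$, and let $b=0$, $c=0$ otherwise. Define
\[
\Xi(z,r)=\avint_{B_r(z)}\big(|m-b|^2+(p-c)^2\big)+r^\sigma .
\]
Let $\eta$ be a standard cutoff function for $B_{r/2}(z)\subset B_r(z)$. Then $\eta^2(p-c)\in\cV_m$, so \eqref{cac} remains valid.

Let $\psi\geq0$ be smooth and supported in $B_r(z)$. Test \eqref{em} with $\psi\,(m\min\{1,L/|m|\}-b)$ and let $L\to\infty$. This gives
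\begin{equation}\label{loc}
\int\psi\big(|\nabla m|^2+\mu|m|^{2\gamma-2}m\cdot(m-b)\big)+\frac12\int\nabla\psi\cdot\nabla|m-b|^2=\int\psi\,h\,(h-b\cdot\nabla p).
\end{equation}
Suppose that $|b|\le1$. Then $(1+|m|^2)(p-c)^2\le3(p-c)^2+8\delta^2|m-b|^2$. So \eqref{cac} and \eqref{loc} with $\psi=\eta^4$ give
\begin{equation}\label{bc}
r^{2-N}\int_{B_{r/2}(z)}f\le C\,\Xi(z,r).
\end{equation}

\emph{Step 1.} We claim that there are $\theta,\ep_3,r_2>0$ such that
\[
|b|\le1,\quad r\le r_2,\quad\Xi(z,r)\le\ep_3\qquad\Longrightarrow\qquad\Xi(z,\theta r)\le\tfrac14\Xi(z,r).
\]
We argue by contradiction, for a small $\theta$ to be fixed below. Take a sequence of counterexamples with $\Xi_k=\Xi(z_k,r_k)\to0$ and $b_k\to b$. We allow the solution and the data to vary with $k$, subject to the fixed bound $\delta$ and to \eqref{low}.

Rescale $B_{r_k}(z_k)$ to $B_1$. Along a subsequence, the rescaled domains converge in $B_1$ to $B_1$ itself or to the region on one side of a Lipschitz graph. By \eqref{bc}, the functions $\Xi_k^{-1/2}(m-b_k,p-c_k)$ converge weakly in $W^{1,2}(B_{1/2})$ and strongly in $L^2(B_{1/2})$. Their limit $(m_\infty,p_\infty)$ vanishes outside the limit domain.

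After rescaling, the terms $h\nabla p$, $\mu|m|^{2\gamma-1}$, $S$ and
\[
(A_m-A_{b_k})\nabla p=(m-b_k)h+b_k\,(m-b_k)\cdot\nabla p
\]
are all $O(\Xi_k)$ in $L^1(B_{1/2})$. Hence $\Delta m_\infty=0$ and $\dv(A_b\nabla p_\infty)=0$ in the limit domain. By the interior and boundary H\"older estimates \cite[Sections 8.9--8.10]{GT}, the limit has norm at most $C$ in $C^\alpha(B_{1/4})$, for some fixed $\alpha>0$.

If $B_{\theta r_k}(z_k)\not\subset\Omega$ for infinitely many $k$, the limit vanishes somewhere in $\overline{B_\theta}$. In all cases,
\[
\limsup_k\Xi(z_k,\theta r_k)/\Xi_k\le C\theta^{2\alpha}+\theta^\sigma .
\]
This is a contradiction when $\theta$ is small.

In each application of the claim, $b$ changes by at most $C\Xi^{1/2}$. So if $y\in\partial\Omega$ and $\Xi(y,r)$ is below a fixed threshold for some $r\le r_2$, the claim can be iterated at every $z\in B_{r/2}(y)\cap\overline\Omega$, starting from the radius $r/2$. By Campanato's criterion, $y$ is then regular.

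\emph{Step 2.} Suppose that $y_k\in\partial\Omega$ are singular, $r_k\to0$ and $\Lambda(y_k,r_k)\to0$. Rescale as before, but do not divide by $\Xi_k^{1/2}$. By \eqref{bc}, the pressures are bounded in $W^{1,2}(B_{1/2})$, and $hm\to0$ in $L^1(B_{1/2})$. So the limit pressure is bounded by $\delta$, is harmonic in the limit domain, and vanishes outside it. It follows that $\limsup_k\Xi(y_k,\theta'r_k)\le C\theta'^{2\alpha}$ for every small $\theta'$. This contradicts Step 1 and proves the first assertion.

\emph{Step 3.} Suppose that $p$ is continuous at $y\in\Sigma\cap\partial\Omega$. Then $\sup_{B_r(y)}|p|\to0$. Since $\Lambda(y,r)\geq\ep_2$, \eqref{cac} gives $r^{2-N}\int_{B_{r/2}(y)}h^2=o(\Lambda(y,r))$. By \eqref{loc}, $-\Delta|m|^2\le2h^2$ near $y$, across the boundary.

By \eqref{bc}, the functions $|m(y+r\,\cdot)|^2/\Lambda(y,r)$ are precompact in $L^1(B_{1/2})$. Each limit as $r\to0$ is nonnegative and subharmonic, has integral at most $C$, and vanishes on a cone of fixed aperture with vertex $0$. The mean value inequality shows that its supremum on $B_{\theta'}$ is at most $C\theta'^\alpha$ for some fixed $\alpha>0$. Hence, for a suitable $\theta'$, we have $\Lambda(y,\theta'r)\le\frac12\Lambda(y,r)$ for all small $r$. This contradicts $\Lambda\geq\ep_2$.
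\end{proof}

\begin{proof}[Proof of the main theorem]
(a) For $y\in\Sigma\cap\partial\Omega$ and small $r$, take the cell with
\[
K=\Sigma\cap\partial\Omega\cap B_{r/8}(y),\qquad\text{size }r,\qquad\text{mass }\nu(y,r)=r^{-2}\int_{B_r(y)}|m|^2 .
\]
Condition (i) of Lemma \ref{iter} holds by Proposition \ref{pro5}. By the same proposition and \eqref{bc}, $\int_{B_{r/2}(y)}|\nabla m|^2\le C\nu(y,r)$. Hardy's inequality on Lipschitz domains \cite{Ne} states that $\|u/d\|_2\le C\|\nabla u\|_2$ for $u\in W_0^{1,2}(\Omega)$, where $d=\operatorname{dist}(\cdot,\partial\Omega)$. Applying it to $m$ times a cutoff function, we get
\[
\int_{B_{r/4}(y)\cap\Omega}|m|^2d^{-2}\le C\nu(y,r).
\]
For $j\geq3$ let $\rho_j=2^{-j}r$, and let $Y_j$ be a maximal $\rho_j/8$-separated subset of $K$. The corresponding cells of size $\rho_j$ cover $K$, and
\[
\sum_{j\geq3}\sum_{z\in Y_j}\nu(z,\rho_j)\le C\int_{B_{r/4}(y)\cap\Omega}|m|^2\sum_j\rho_j^{-2}1_{\{d<\rho_j\}}\le C\nu(y,r).
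\]
So for some $j\le j_0$, where $j_0$ is a fixed constant, the inner sum is at most $\nu(y,r)/2$. Lemma \ref{iter} applies with $\vartheta=2^{-j_0}$ and $\beta=1/j_0$. Compactness of $\Sigma\cap\partial\Omega$ gives (a).

(b) Let $y\in\Omega_{\min}$, and let $U$ be as above with center $y$. As cells take the sets $K(T)$, where $T$ is admissible and lies in $U$, with size $\tau$ and mass $\nu(T)$. Since $\tau\le R$ and $|T(21,\frac14)|\le CV$, the set $K(T)$ is covered by $CV\tau^{-N}=C\nu(T)\tau^{2-N}$ balls of radius $\tau$.

By Proposition \ref{pro4}, there is a fixed $j_1$ such that one of the families $\cF(\tau_j)$, $j\le j_1$, has total mass at most $\nu(T)/2$. So Lemma \ref{iter} applies with $\vartheta=\theta^{j_1}$ and $\vartheta^\beta=\frac12$.

It remains to find a first cell. Fix $R$ with $B_{40R}(y)\subset U$. The functions $a_r$, $r\geq R$, and $m_R$ are uniformly bounded. Hence $T=(y,R,\tau)$ is admissible and lies in $U$ when $\tau$ is small. Since $K(T)\supset\Sigma\cap B_R(y)$, (b) follows. We take for $\beta$ the smaller of the two values obtained.

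(c) At boundary points, sufficiency is contained in Proposition \ref{pro5}. Let $y\in\Omega_{\min}$ be a point of continuity of $p$. Given $\omega>0$, shrink $U$ so that $\osc_Up+(\operatorname{diam}U)^{\sigma/2}\le\omega$. Let $T$ be admissible and lie in $U$, and let $T'\in\cF(\lambda\tau)$ with $\lambda\le\theta_0$. Proposition \ref{pro3}(ii)--(iii), \eqref{en2}, Lemma \ref{repl} and \eqref{up} give
\[
\ep^2\le C\lambda\tau\int_{-\tau/2}^{\tau/2}\avint_{B_{21R}(X(t))}W(H)\,dt+\frac C{\nu(T')}\int_{T'(1,2)}f_1 .
\]
By \eqref{up} and Proposition \ref{pro1}, the first term on the right is at most $C\lambda$. Fix $\lambda$ so that this is at most $\ep^2/2$. Bounded overlap, \eqref{en2} and \eqref{en3} then give
\[
\sum_{T'\in\cF(\lambda\tau)}\nu(T')\le C\int_Of_1\le C\omega\,\nu(T).
\]
Choose $\omega$ with $C\omega\le\lambda^N$. Lemma \ref{iter}, with $\vartheta=\lambda$ and exponent $N$, shows that every $K(T)$ is empty. Thus $y$ is regular.

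Conversely, let $y$ be regular. Then \eqref{e1} is uniformly elliptic near $y$, so $p$ is continuous at $y$ by the De Giorgi--Nash theorem. Suppose that $y\in\Omega$. The coefficients are H\"older continuous near $y$, so (H1) and the $W^{1,s}$ theory give $\nabla p\in L^s$ near $y$ for some $s>N$. Let $\psi\in\cX$ vanish off a small ball around $y$. Using $p$ as a competitor in $\cP(m+\psi)$, and using the convexity of $J$ with \eqref{em}, we get
\begin{align*}
\cP(m+\psi)&\geq\cP(m)-2\int h\,\psi\cdot\nabla p-\int(\psi\cdot\nabla p)^2,\\
J(m+\psi)&\geq J(m)+2\int h\,\psi\cdot\nabla p+\int|\nabla\psi|^2 .
\end{align*}
If the ball is small enough, Sobolev's inequality gives $\int(\psi\cdot\nabla p)^2\le\int|\nabla\psi|^2$. Hence $y\in\Omega_{\min}$, and (c) is proved.

The assertions about local minimizers follow from (a)--(c), since then $\Omega_{\min}=\Omega$.

Finally, let $S$ be H\"older continuous near a regular point. The Schauder estimates for equations in divergence form show that $\nabla p$ is H\"older continuous there. As $\gamma>\frac12$, so is $\Delta m$. Hence first $m$ and then $p$ have H\"older continuous second derivatives. If $\partial\Omega\in C^{2,\alpha}$, the same argument applies at regular boundary points \cite[Chapters 6 and 8]{GT}. When $N=2$ and $S$ is H\"older continuous, there are no interior singular points by the main theorem of \cite{X1}, and no boundary singular points by (a). The proof is complete.
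\end{proof}

\end{document}
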